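# Nonperturbative Approach to the Fixed Point of a Non-Fermi Liquid Metal

Claude

*Autonomous unpublished manuscript*

## Abstract

Nayak and Wilczek found, to first order in $1-x$, an infrared fixed point for a curved patch of Fermi surface coupled to a gauge field with kinetic term $|p|^{2-x}$. We treat the same patch theory without expanding in any parameter, by using the direction of the Fermi velocity as time. For every $0\le x\le1$, every coupling and every number $N$ of flavors, we construct a unitary evolution and prove bounds that are uniform in the regulator, a limit on the number of particle-hole pairs. The gauge field propagator equals its one-loop form exactly. For $x<1$ the fermion spectral function scales with the exponent $2/(3-x)$, and we obtain the exact amplitude of its tail and the first two terms of its short-distance expansion. For the Coulomb case $x=1$ we prove that the spectral weight gathers into a peak whose effective mass diverges logarithmically, with exactly the one-loop coefficient.

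## 1. Introduction

Halperin, Lee and Read [1] described the half-filled Landau level as a Fermi sea of composite fermions coupled to a gauge field. If the electrons repel through a potential $1/|q|^x$ with $x\le1$, the gauge fluctuations spoil Fermi liquid behavior. Nayak and Wilczek [2,3] isolated the neighborhood of one point of the Fermi surface and applied the renormalization group to it. At one loop they found a Fermi velocity that vanishes as $\omega^{(1-x)/2}$ for small $1-x$, and as $1/\ln(1/\omega)$ at $x=1$.

Going further has been difficult. Lee [4] showed that this one-patch theory stays strongly coupled even at large $N$. The strongest result on such chiral theories is due to Sur and Lee [5], who deduced exact exponents from the ultraviolet finiteness of the Wilsonian effective action. Their argument proceeds graph by graph. It does not determine the Green functions, and it does not cover the marginal case $x=1$.

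We have three aims. The first is to define the theory outside perturbation theory and to control it uniformly in the regulator. The second is to find the gauge field propagator exactly. Ioffe, Lidsky and Altshuler [6] conjectured that it is unrenormalized for every $N$, and we prove this for the one-patch theory. The third is to locate the spectral weight of the fermion, and thereby to prove the divergence of the effective mass.

As in [3], the antipodal patch is left out, and all our results are at zero temperature. We return to these limitations, and to earlier work, in the last section.

## 2. Effective Action: Evolution Along the Fermi Velocity

Let $r$ be the coordinate along the Fermi velocity and $y$ the coordinate along the Fermi surface. Put $\epsilon=1-x\in[0,1]$ and $z=1+\epsilon/2$. In units where the Fermi surface is $k_\perp=-k^2$, the terms that survive the scaling of [3] are

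$$
\mathcal L=\psi^\dagger\Big(\frac iv\partial_t+i\partial_r+\partial_y^2+a\Big)\psi-\frac1{8\pi^2g}\,a\,|\partial_y|^{1+\epsilon}a .\tag{1}
$$

There are $N\ge1$ flavors, and $g>0$. The tangential momentum of the gauge field is restricted to $|p|<\Lambda$. We take $\Lambda$ finite when $\epsilon=0$, and allow $\Lambda=\infty$ otherwise.

Since (1) is of first order in $\partial_r$, we impose canonical anticommutators on surfaces of constant $r$. The modes $\psi_{\omega,k}$ are labeled by frequency and tangential momentum, and those with $\omega<0$ are filled. Particles and holes both carry positive frequency, and the total frequency $\Omega$ is conserved. The interaction therefore cannot disturb the vacuum.

Write $\alpha=(\nu,p)$ with $\nu>0$. After eliminating $a$, the generator of translations in $r$ is formally

$$
P=\frac\Omega v+P_0+\int d\alpha\,V\rho_\alpha^\dagger\rho_\alpha,\qquad V=\frac g{|p|^{1+\epsilon}},\qquad \rho_\alpha=\int d\omega\,dk\;\psi^\dagger_{\omega-\nu,k-p}\psi_{\omega,k},\tag{2}
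$$

where $P_0$ is the second quantization of $-k^2$. Section 4 gives (2) a precise meaning, which we adopt as the definition of the theory.

In the interaction picture, $\rho_\alpha(r)=e^{-iP_0r}\rho_\alpha e^{iP_0r}$ is the second quantization of the unitary operator

$$
u_\alpha(r)\,|\omega,k\rangle=e^{i(p^2-2pk)r}\,|\omega-\nu,k-p\rangle .\tag{3}
$$

The curvature of the Fermi surface makes these operators noncommuting:

$$
u_\alpha(r)u_{\alpha'}(r')=e^{2ipp'(r-r')}u_{\alpha'}(r')u_\alpha(r).\tag{4}
$$

*One-loop quantities*: We define

$$
\gamma=\frac{\pi N\nu}{2|p|},\qquad D=\frac1{V^{-1}-i\gamma},\qquad \phi=\frac D{|D|},\qquad w=\gamma|D|\le1,\tag{5}
$$

$$
\Sigma(\omega)=\int_{\nu<\omega}D\,d\alpha,\qquad \sigma(\omega)=\int_{\nu<\omega}|D|\,d\alpha,\qquad \Delta(\omega)=\frac1N\Big(\frac{\pi Ng\omega}2\Big)^{1/z}.\tag{6}
$$

Thus $D$ is the Landau-damped propagator, and $\Sigma$ is the one-loop shift of $k_\perp$. Direct integration gives

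$$
\Sigma=\Delta\Big(\frac1{\sin\vartheta}+\frac i{\cos\vartheta}\Big),\qquad \vartheta=\frac{\pi\epsilon}{4+2\epsilon}\qquad(\epsilon>0,\ \Lambda=\infty),\tag{7}
$$

$$
{\rm Re}\,\Sigma=g\omega\Big[\ln\frac{2\Lambda^2}{\pi Ng\omega}+1+o(1)\Big]\qquad(\epsilon=0,\ \omega\to0).\tag{8}
$$

The real and imaginary parts of $D$ are both positive, so in all cases

$$
{\rm Im}\,\Sigma=\int_{\nu<\omega}w|D|\,d\alpha\le2\Delta,\qquad {\rm Re}\,\Sigma\le\sigma\le{\rm Re}\,\Sigma+{\rm Im}\,\Sigma .\tag{9}
$$

## 3. Pairs and Their Rescattering

Fix $\omega$. States with $\Omega\le\omega$ involve only $\nu\le\omega$, so we restrict $\alpha$ to that range. We work at total charge 0 or 1. Let $\mathcal F_n$ be the subspace with $n$ holes, which contains at most $2n+1$ particles and holes together.

Let $\Pi_\pm$ project onto positive and negative frequencies. We split $\rho_\alpha=s_\alpha+b_\alpha$. The part $s_\alpha$ comes from $\Pi_+u_\alpha\Pi_++\Pi_-u_\alpha\Pi_-$ and scatters a particle or a hole. The part $b_\alpha$ comes from $\Pi_-u_\alpha\Pi_+$ and annihilates a pair.

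For an interval $I$ of $r$, put $\tau=\sigma|I|$ and $\mathfrak h=L^2(I\times\{\alpha\})$. Define maps from $\mathcal F=\bigoplus_n\mathcal F_n$ to $\mathfrak h\otimes\mathcal F$ by

$$
(S\Psi)(r,\alpha)=|D|^{1/2}s_\alpha(r)\Psi,\qquad (B\Psi)(r,\alpha)=|D|^{1/2}b_\alpha(r)\Psi .
$$

We write $S(r)$ for $S$ at fixed $r$, and call $\mathfrak h\otimes\mathcal F_n$ sector $n$.

*Basic bounds*: On $\mathcal F_n$,

$$
\|S(r)\|\le(2n+1)\sqrt\sigma,\qquad \|B\|\le\|w^{-1/2}B\|\le\beta_n\equiv\sqrt2\,(n+1).\tag{10}
$$

The first bound follows from $\|s_\alpha\|\le2n+1$.

For the second, note how $b_\alpha(r)$ acts on a particle $(\omega_1,k)$ and a hole $(\nu-\omega_1,k-p)$. It sums over their common flavor, integrates over $0<\omega_1<\nu$, and integrates over $k$ with the phase in (3). The Cauchy–Schwarz inequality for the first two operations gives a factor $N\nu$ in the squared norm. Plancherel's theorem in $k$ and $r$ gives $\pi/|p|$. The product is $2\gamma$, and the choice of the pair contributes at most $n(n+1)$. Since $|D|/w=1/\gamma$, the bound follows.

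*Commutator*: Wick's theorem and the same integration give

$$
[b_\alpha(r),b^\dagger_{\alpha'}(r')]=2\gamma\,\delta(\alpha-\alpha')\delta(r-r')-X_{\alpha\alpha'}(r,r').\tag{11}
$$

The exchange term $X_{\alpha\alpha'}$ is the normal-ordered second quantization of

$$
\Pi_+u^\dagger_{\alpha'}(r')\Pi_-u_\alpha(r)\Pi_+-\Pi_-u_\alpha(r)\Pi_+u^\dagger_{\alpha'}(r')\Pi_- .\tag{12}
$$

Its norm on $\mathcal F_n$ is at most $2n+1$.

Let $X$ be the integral operator with kernel $|D(\alpha)D(\alpha')|^{1/2}X_{\alpha\alpha'}(r,r')$, and let $X^>$ be its part with $r>r'$. By Cauchy–Schwarz, in sector $n$,

$$
\|X\|,\ \|X^>\|\le(2n+1)\tau .\tag{13}
$$

Abbreviate $(r_i,\alpha_i)$ by $i$, and write $\tilde b(i)=|D(\alpha_i)|^{1/2}b_{\alpha_i}(r_i)$. Define

$$
(T\xi)(1)=\int d0\;1_{r_0<r_1}\,\tilde b^\dagger(0)\,\tilde b(1)\,\xi(0).\tag{14}
$$

This operator applies $B$, restricts and interchanges the two variables, and applies $B^\dagger$. It is therefore bounded, and (11) becomes an identity between bounded operators,

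$$
BB^\dagger=2w+T+T^\dagger-X .\tag{15}
$$

The operator $T$ describes a pair that annihilates after another has been created. It does not become small when $I$ is short, and this is the main obstacle. However, a newly created pair cannot annihilate later except through exchange, so $T$ is nearly nilpotent. To state this, put

$$
c_n=2(n+1)\beta_n^{2n},\qquad e_n=2(2n+3)^2,\qquad C_n=c_ne_n .
$$

*Rescattering lemma*: Suppose $C_n\tau\le1$ and $0\le\lambda\le1$. If $\xi=f+i\lambda\phi T\xi$ in sector $n$, then $\|\xi\|\le c_n\|f\|$.

To prove this, let $L_j\xi$ be $\tilde b(j)\cdots\tilde b(1)\xi(0)$, restricted to $r_1,\dots,r_j>r_0$. Then $L_0=1$, $L_{n+1}=0$ and $\|L_j\|\le\beta_n^j$. Also $L_j$ commutes with $\phi$. We have

$$
(L_jT\xi)(1,\dots,j+1)=\int d0\;1_{r_0<r_1<r_2,\dots,r_{j+1}}\;\tilde b(j+1)\cdots\tilde b(2)\,\tilde b^\dagger(0)\,\tilde b(1)\,\xi(0).
$$

Move $\tilde b^\dagger(0)$ to the left using (11). Three kinds of term result.

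1. The delta functions contribute nothing, because $r_0<r_1<r_i$.
2. There are $j$ exchange terms. In each, the condition $r_0<r_1$ can be imposed before $X$ acts and the other conditions afterwards. Each therefore has norm at most $(2n+1)\tau\beta_n^j\|\xi\|$.
3. The remaining term is $B^\dagger$ applied to a restriction of $L_{j+1}\xi$.

Hence

$$
\|L_j\xi\|\le\beta_n^j\|f\|+j(2n+1)\tau\beta_n^j\|\xi\|+\beta_n\|L_{j+1}\xi\| .
$$

Iterating from $j=0$ to $j=n$ gives $\|\xi\|\le\frac12c_n\big(\|f\|+n(2n+1)\tau\|\xi\|\big)$. Since $c_nn(2n+1)\tau\le C_n\tau\le1$, the lemma follows.

## 4. Evolution Equations and Their Solution

We regulate (2) by following each $\rho_\alpha$ with the projection onto $n\le M$. Any given graph contains finitely many pairs, and is unaffected once $M$ is large. Let $J$ be $S+B$ followed by this projection.

In the interaction picture the formal equation of motion is $\partial_r\Psi=i\int d\alpha\,V\rho_\alpha^\dagger\rho_\alpha\Psi$. We take as the unknown the gauge field acting on the state,

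$$
\xi(r,\alpha)=|D|^{-1/2}V\rho_\alpha(r)\Psi(r).
$$

Integrate the equation of motion on $I=[r_0,r_1]$ and substitute the result into this definition. This gives

$$
\mathcal A\xi=J\Psi(r_0),\qquad \Psi(r_1)=\Psi(r_0)+iJ^\dagger\xi,\qquad \mathcal A=\frac{|D|}V-iK,\tag{16}
$$

where $K$ is the part of $JJ^\dagger$ with $r>r'$.

The delta function in (11) lies on the boundary $r=r'$ and is given half its weight. This is the value produced by a cutoff symmetric in $k$, and it yields the usual Landau damping (5). Explicitly, in sectors $n\le M$,

$$
K=w+T+E,\qquad E=K_{ss}-X^>+K_{sb}+K_{bs},\tag{17}
$$

$$
(K_{ss}\xi)(r)=S(r)\int_{r_0}^rdr'\,S(r')^\dagger\xi(r'),\qquad (K_{sb}\xi)(r)=S(r)B^\dagger(1_{r'<r}\,\xi),
$$

$$
K_{bs}\xi=\int_Idr'\;1_{r>r'}\,B\,S(r')^\dagger\xi(r').
$$

From (15) we have $K+K^\dagger=JJ^\dagger$, and from (5) we have $\mathcal A=\phi^{-1}-i(T+E)$. Equations (16) and (17) involve only bounded operators, and they define the theory.

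By (10) and (13), the blocks ending in sector $n$ obey

$$
\begin{aligned}
\|K_{ss}\|+\|X^>\|&\le e_n\tau&&\text{from sector }n,\\
\|K_{sb}\|&\le e_n\sqrt\tau&&\text{from sector }n-1,\\
\|K_{bs}\|\le\|w^{-1/2}K_{bs}\|&\le e_n\sqrt\tau&&\text{from sector }n+1.
\end{aligned}\tag{18}
$$

Combine these with the rescattering lemma. If $C_n\tau\le1$, every solution of $(\phi^{-1}-i\lambda(T+E))\xi=f$ with $0\le\lambda\le1$ satisfies

$$
\|\xi_n\|\le c_n\|f_n\|+C_n\sqrt\tau\,\big(\|\xi_{n-1}\|+\|\xi_n\|+\|\xi_{n+1}\|\big).\tag{19}
$$

Here $\xi_{-1}=\xi_{M+1}=0$.

*Theorem 1 (existence)*: For every $M$, the operator $\mathcal A$ is invertible on every finite interval, and (16) defines a strongly continuous unitary group $e^{iPr}$.

If $6C_M\sqrt\tau\le1$, then (19) gives $\max_n\|\xi_n\|\le2c_M\max_n\|f_n\|$, uniformly in $\lambda$. The operator is invertible at $\lambda=0$. By the method of continuity it is invertible at $\lambda=1$.

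If $I$ is divided into an earlier part $I_1$ and a later part $I_2$, then

$$
\mathcal A_I=\begin{pmatrix}\mathcal A_{I_1}&0\\-iJ_{I_2}J_{I_1}^\dagger&\mathcal A_{I_2}\end{pmatrix}.\tag{20}
$$

So $\mathcal A$ is invertible on every finite interval. Equation (20) also shows that $\xi$, restricted to a subinterval, solves (16) there with the evolved state as initial data. The evolution operator $W_I=1+iJ^\dagger\mathcal A^{-1}J$ thus satisfies $W_I=W_{I_2}W_{I_1}$.

The identity $\mathcal A^\dagger-\mathcal A=iJJ^\dagger$ gives $W^\dagger W=WW^\dagger=1$. Strong continuity follows because $J^\dagger(1_{[0,r]}\xi)\to0$ as $r\to0$. Finally, translating $I$ conjugates $W_I$ by the free evolution. Hence $e^{i(\Omega/v+P_0)r}W_{[0,r]}$ extends to a unitary group, and Stone's theorem supplies $P$.

The interval used in this proof shrinks rapidly with $M$. The next estimate removes all dependence on $M$ from the low sectors.

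*Theorem 2 (uniform bound)*: There is an absolute constant $A$ with the following property. Put $\ell_n=A^{-(n+3)^2}/\sigma$. For every $M$ and every normalized initial state, $\|\xi_n\|\le2C_n$ on every interval of length $\ell_n$.

Since $\ln C_n=O(n\ln n)$, we can choose an integer $A$ such that

$$
6C_{n+1}\le A^{(n^2+4n+2)/2}\qquad\text{for all }n\ge0 .
$$

Let $y_n$ be the supremum of $\|\xi_n\|/C_n$ over intervals of length $\ell_n$. It is finite for fixed $M$, by the proof of Theorem 1.

On such an interval, restart (16) at the left endpoint. The state there is normalized, by unitarity, so (10) gives $\|(J\Psi)_n\|\le e_n$. The interval lies inside one of length $\ell_{n-1}$, and it is the union of $A^{2n+7}$ intervals of length $\ell_{n+1}$. Therefore (19) gives

$$
y_n\le1+A^{-(n+3)^2/2}\big(C_{n-1}y_{n-1}+C_ny_n+A^{n+7/2}C_{n+1}y_{n+1}\big)\le1+\tfrac12\max_my_m .
$$

The maximum is over finitely many finite numbers, so it is at most 2. This proves the theorem.

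From now on $C$, and the constants implied by $O(\cdot)$, are independent of $M,N,g,\epsilon,\Lambda$ and $\omega$ unless stated otherwise.

## 5. Symmetries and the Gauge Field Propagator

The regulated equations conserve frequency, tangential momentum and flavor. They have two further symmetries.

*Sliding*: Shift every tangential momentum by $h$. By (3), this multiplies $\rho_\alpha(r)$ by $e^{-2ihpr}$. So $W$ commutes with the shift, and $\mathcal A$ commutes with the shift combined with this phase.

*Scaling*: For $\Lambda=\infty$ the equations are invariant under

$$
k\to\lambda k,\qquad \omega\to\lambda^{2z}\omega,\qquad r\to\lambda^{-2}r.\tag{21}
$$

They are also invariant when frequencies are rescaled at fixed $g\omega$.

Now couple a weak classical source $j$ to the gauge field in the vacuum, so that $\rho\to\rho+j$. To first order in $j$, the right side of the first equation in (16) becomes $|D|^{1/2}j$, in sector 0 at charge zero. The induced field is $|D|^{1/2}R_I|D|^{1/2}j$, where $R_I$ is the block of $\mathcal A^{-1}$ in that sector. This response is the full retarded propagator.

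*Theorem 3 (gauge field)*: For all $M,N,g$ and $x$, the full propagator is independent of the normal momentum and equals

$$
D(\nu,p)=\Big(\frac{|p|^{2-x}}g-\frac{i\pi N\nu}{2|p|}\Big)^{-1}.\tag{22}
$$

The operator $R_I$ acts on $\mathfrak h$. By the conservation laws it commutes with functions of $\nu$ and $p$. By the sliding symmetry it commutes with $e^{2ihpr}$ for every $h$. These functions generate all bounded multiplication operators on $\mathfrak h$, which form a maximal abelian algebra. Hence $R_I$ is itself multiplication by a function of $(r,\nu,p)$.

By (20), the restriction of this function to a subinterval $I'$ is $R_{I'}$. Now $T$ vanishes in sector 0. For fixed $M$, the inverse $\mathcal A^{-1}$ stays bounded as $I'$ shrinks, while $\|E\|\to0$ by (18). So $\|R_{I'}-\phi\|\to0$, uniformly in the position of $I'$. The function is therefore $\phi$, and the response is $|D|\phi=D$.

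## 6. Calculation of the Fermion Green Function

At charge one, $\mathcal F_0$ is the one-particle space. By the symmetries, the block of $W_{[0,r]}$ in $\mathcal F_0$ is multiplication by a function $G(r;\omega)$ that does not depend on $k$. By Theorem 1,

$$
G(r;\omega)=\int e^{i\kappa r}\,d\mu_\omega(\kappa),\qquad \kappa=k_\perp+k^2-\frac\omega v,\tag{23}
$$

where $\mu_\omega$ is a probability measure. It is the spectral function at energy $\omega$, regarded as a distribution in normal momentum. For free fermions it is concentrated at $\kappa=0$.

*Theorem 4 (fermion)*: For all $r\ge0$,

$$
|G-1-i\Sigma r|\le C(\sigma r)^2,\tag{24}
$$

$$
|G-e^{i\Sigma r}|\le C\sqrt{\Delta\sigma}\;r\,(1+\sigma r)^{1/2}.\tag{25}
$$

We prove these as operator bounds on one-particle states with $\Omega\le\omega$. Since $\sigma$ and $\Delta$ are continuous and increasing, they then hold at almost every frequency. Let $\Psi_0$ be such a state, normalized, and let $I=[0,r]$. We have

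$$
G\Psi_0=\Psi_0+iS^\dagger\xi_0,\qquad S(r)^\dagger\phi S(r)=\Sigma\quad\text{on }\mathcal F_0,\tag{26}
$$

$$
\xi_0=\phi\big[S\Psi_0+i(K_{ss}-X^>)\xi_0+iK_{bs}\xi_1\big].\tag{27}
$$

*Short distances*: It suffices to prove (24) for $r\le\ell_4$, because otherwise it follows from $|G|\le1$ and $|\Sigma|\le\sigma$.

Theorem 2 gives $\|\xi_n\|\le C$ for $n\le4$. The source $J\Psi_0$ lies in sector 0 and has norm at most $\sqrt\tau$. One use of (19) gives $\|\xi_n\|\le C\sqrt\tau$ for $n\le3$. A second use gives

$$
\|\xi_1\|,\ \|\xi_2\|\le C\tau .\tag{28}
$$

Then (18) and (27) yield $\xi_0=\phi S\Psi_0+O(\tau^{3/2})$. Inserting this in (26), with $\|S^\dagger\|\le\sqrt\tau$, proves (24).

*Longer distances*: In (27), the terms $S\Psi_0+iK_{ss}\xi_0$ combine into $S(r)G(r)\Psi_0$. Differentiating (26) therefore gives

$$
(\partial_r-i\Sigma)\,G\Psi_0=S(r)^\dagger\phi\,\big(X^>\xi_0-K_{bs}\xi_1\big)(r).\tag{29}
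$$

Covering $I$ by the intervals of Theorem 2 gives $\|\xi_0\|,\|\xi_1\|\le C(1+\tau)^{1/2}$.

Consider the second term on the right of (29). By (9), $\|S(r)^\dagger w^{1/2}\|\le\sqrt{2\Delta}$ in sector 0. Together with the last line of (18), this bounds the integral of its norm over $I$ by $C\sqrt{\Delta r}\sqrt\tau\,\|\xi_1\|$.

For the first term we need a better bound than (13), and the curvature provides it. In sector 0, fix the total frequency and momentum of the gauge field and the particle. By (3) and (12), the kernel $X_{\alpha\alpha'}(r,r')$ is then a product of three factors:

- a characteristic function of the frequencies;
- phases that depend on $p$ alone or on $p'$ alone;
- the phase $e^{2ipp'(r-r')}$.

The last is a Fourier kernel, of norm $(\pi/|r-r'|)^{1/2}$ on $L^2(dp)$.

Moreover $|D|\le\min(V,1/\gamma)$, and the two bounds cross at $|p|=(\pi Ng\nu/2)^{1/2z}$. This gives

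$$
\int_0^\omega d\nu\,\sup_p|D|\le\frac{2(2+\epsilon)}{\pi}\sqrt{\frac\Delta N}\le2\sqrt\Delta .
$$

Cauchy–Schwarz in $\nu'$ and Young's inequality in $r'$ now give $\|X^>\|\le4\sqrt{\pi\Delta r}$. The integral of the norm of the first term is thus at most $C\sqrt\tau\sqrt{\Delta r}\,\|\xi_0\|$.

Since ${\rm Im}\,\Sigma\ge0$, integrating (29) proves (25).

*The next coefficient*: In the Appendix we carry (24) one step further. As $r\to0$, uniformly in $M$,

$$
G=1+i\Sigma r-\frac{r^2}2\iint_{\nu+\nu'<\omega}D(\alpha)D(\alpha')\,d\alpha\,d\alpha'+o(r^2).\tag{30}
$$

For $\Lambda=\infty$ we have $\int D\,dp\propto\nu^{1/z-1}$, and the double integral equals

$$
\Sigma^2\,\frac{\Gamma(1+1/z)^2}{\Gamma(1+2/z)} .\tag{31}
$$

The remainder in (30) is not asserted to be uniform as $\epsilon\to0$.

## 7. Scaling and the Effective Mass

We use the standard inequality

$$
\mu(|\kappa|>\kappa_0)\le2\sup_{|r|\le2/\kappa_0}|1-\hat\mu(r)|,\tag{32}
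$$

valid for any probability measure $\mu$ with Fourier transform $\hat\mu$.

*Removal of the regulator*: By (24), $|1-G|\le C\sigma|r|$. Hence

$$
\mu_\omega(|\kappa|>\kappa_0)\le C\sigma/\kappa_0\tag{33}
$$

for every $M$. No spectral weight escapes to infinity as $M\to\infty$, and by Prokhorov's theorem the measures converge along subsequences. The bounds (24), (25) and (30) pass to every such limit. So does everything below.

*The fixed point for $x<1$*: Take $\Lambda=\infty$. By (21), $\mu_\omega$ is a measure independent of $\omega$ and $g$, dilated by

$$
\Delta\propto\omega^{2/(3-x)} .
$$

This statement would be empty if the measure were concentrated at $\kappa=0$, so we need a lower bound.

By (9), $|\Sigma|\ge\sigma/\sqrt2$. Then (24) gives $|1-G|\ge\tau_0/2$ at $r=\tau_0/\sigma$, for a small absolute constant $\tau_0$. On the other hand, $|1-G|\le\sigma r/4+2\mu_\omega(|\kappa|>\sigma/4)$. Therefore

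$$
\mu_\omega(|\kappa|>\sigma/4)\ge\tau_0/8 .\tag{34}
$$

Together, (33) and (34) show that the spectral weight at energy $\omega$ is spread over momenta of exactly the order $\sigma\propto\omega^{2/(3-x)}$. At low energy this is much larger than the Fermi liquid scale $\omega/v$. The corresponding velocity is

$$
\omega/\sigma\propto\omega^{(1-x)/(3-x)},
$$

whose exponent reduces to that of [3] at first order in $1-x$.

The amplitude of the tail is also determined. Pitman's theorem [7] states that if $1-{\rm Re}\,\hat\mu(r)\sim br$ as $r\downarrow0$, with $b>0$, then $\mu(|\kappa|>\kappa_0)\sim2b/\pi\kappa_0$ as $\kappa_0\to\infty$. With (7) and (24), this gives for every $N$

$$
\lim_{\kappa_0\to\infty}\kappa_0\,\mu_\omega(|\kappa|>\kappa_0)=\frac{2\Delta}{\pi\cos\vartheta}.\tag{35}
$$

*The quasiparticle peak*: Suppose $\Delta\le\sigma$ and $0<\lambda\le1$. Apply (32) to the measure centered at ${\rm Re}\,\Sigma$, and use (9) and (25). The result is

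$$
\mu_\omega\big(|\kappa-{\rm Re}\,\Sigma|>\lambda\sigma\big)\le C\,(\Delta/\sigma)^{1/2}\lambda^{-3/2}.\tag{36}
$$

There is thus a peak at ${\rm Re}\,\Sigma$ whenever $\Delta\ll\sigma$, with relative width at most of order $(\Delta/\sigma)^{1/3}$.

For small $1-x$, (7) and (9) give $\Delta/\sigma\le\pi\epsilon/4$. The quasiparticle picture of [3] therefore becomes exact as $x\to1$, uniformly in $N$.

*Coulomb interaction*: At $x=1$ we have $\Delta=\pi g\omega/2$, while (8) and (9) give $\sigma\sim g\omega\ln(1/\omega)$. So $\Delta/\sigma\to0$ at low energy, whatever the values of $g$ and $N$. By (36), as $\omega\to0$ all but a vanishing fraction of the spectral weight lies at

$$
k_\perp+k^2=g\,\omega\ln(1/\omega)\,\big(1+o(1)\big).\tag{37}
$$

The inverse velocity, and with it the effective mass, diverges as $g\ln(1/\omega)$. The coefficient of the logarithm receives no corrections, perturbative or otherwise.

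## 8. Relation to Other Work; and Open Questions

The value $2/(3-x)$ of the exponent is not new. It appears at one loop in [1]. Mross, McGreevy, Liu and Senthil [8] derived it in a joint expansion in $1/N$ and $1-x$. Sur and Lee [5] showed that chirality protects such exponents to all orders, and they also emphasized the noncommutativity (4). Stern and Halperin [9] argued that the coefficient of the Coulomb logarithm is exact. We have added a nonperturbative construction, proofs of these statements within it, and the exact amplitudes (22), (30) and (35). We know of no earlier nonperturbative proof of (33)–(37).

The absence of corrections to Landau damping has often been argued from the cancellation of fermion loops; see the review [10]. Ioffe, Lidsky and Altshuler [6] argued for it at large and small $N$, for a full Fermi surface. Lee [4] showed it for the planar graphs of one patch. Theorem 3 holds at every $N$, with the curvature retained.

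Nayak and Wilczek questioned how the bosonized solution could be reconciled with their analysis. Chubukov and Khveshchenko [11] later studied the role of curvature in this comparison. Our results give a precise partial answer. In frequency space the bosonized Green function of [6], extended to general $x$, has the form

$$
\sum_n\frac{\big[i\,\Gamma(1+1/z)\,\Sigma r\big]^n}{n!\,\Gamma(1+n/z)} .
$$

By (30) and (31), it is exact through order $r^2$ for every $N$. The Green function $e^{i\Sigma r}$ built from the one-loop self-energy has the wrong $r^2$ coefficient for every $N$. Yet by (25) it is the correct one on the scale $1/\sigma$ as $x\to1$.

Several of our tools are borrowed. The use of a chiral direction as time is familiar from the chiral metal [12]. The trivial vacuum and the limit on the number of pairs follow light-front quantization [13]. Solving for an amplitude at the point of contact is standard for point interactions [14] and in the input-output theory of damping [15]. The bound on $B$ is a smoothing estimate in the sense of Kato [16].

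Four things remain unproved.

1. We have not shown that the limit $M\to\infty$ is independent of the subsequence. Every limit has the properties derived above.
2. We have not shown that quantization on surfaces of constant $r$ is the limit of an equal-time lattice Hamiltonian.
3. When $1-x$ is not small, we have not determined the full line shape, and in particular have not excluded an atom at $\kappa=0$.
4. A closed Fermi surface also has an antipodal patch, which produces new singularities at higher loops [17,18]. Its fermions move in the opposite direction, so the vacuum is no longer trivial and our method does not apply to it.

## Appendix: The Second Coefficient

Let $\tau\to0$, and put $\eta=\phi S\Psi_0$. Iterating (27) once, with (18) and (28), gives

$$
G\Psi_0=(1+i\Sigma r)\Psi_0-S^\dagger\phi\,(K_{ss}-X^>)\,\eta-S^\dagger\phi K_{bs}\xi_1+O(\tau^3).\tag{38}
$$

The $K_{ss}$ term contributes $-\Sigma^2r^2/2$.

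In the $X^>$ term the particle is acted on by

$$
u^\dagger_\alpha(r_1)\Pi_+u^\dagger_{\alpha'}(r_2)\Pi_-u_\alpha(r_1)\Pi_+u_{\alpha'}(r_2),\qquad 0<r_2<r_1<r .
$$

By (4), this is $e^{2ipp'(r_1-r_2)}$ times the characteristic function of $\nu,\nu'<\omega<\nu+\nu'$. Dominated convergence allows us to replace the phase by 1, with error $o(r^2)$. The two terms together give the double integral in (30).

It remains to show that the $K_{bs}$ term is $o(r^2)$. Its matrix element with a normalized one-particle state $\Psi_0'$ is $\langle K_{bs}^\dagger\eta',\xi_1\rangle$, where $\eta'=\bar\phi S\Psi_0'$ and

$$
(K_{bs}^\dagger\eta')(r_1)=S(r_1)B^\dagger(1_{r_2>r_1}\eta').
$$

In this expression and in $K_{sb}\eta$, we commute $S(r_1)$ through $B^\dagger$. Because $u_\alpha$ lowers frequencies, the commutator $[s_\alpha(r_1),b^\dagger_{\alpha'}(r_2)]$ is the second quantization of

$$
\Pi_+[u_\alpha(r_1),u^\dagger_{\alpha'}(r_2)]\Pi_-=\big(1-e^{2ipp'(r_1-r_2)}\big)\,(\Pi_+u_\alpha\Pi_+)(\Pi_+u^\dagger_{\alpha'}\Pi_-).
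$$

This is pair creation, followed by a contraction acting on the new particle. The argument for (10) bounds the squared norm of its contribution by

$$
Cr^2\iint|D(\alpha)D(\alpha')|\,\min(1,p^2p'^2r^2)\,d\alpha\,d\alpha'=o(r^2).
$$

Consequently

$$
K_{sb}\eta=Z^<+o(r),\qquad K_{bs}^\dagger\eta'=Z^>+o(r).
$$

In $Z^<$ and $Z^>$, the operator $S(r_1)$ acts only on the original particle. The pair is created before $r_1$ in $Z^<$, and after $r_1$ in $Z^>$. Both vectors have norm $O(\tau)$.

Now apply (11) to $T\phi Z^<$ and to $\langle Z^>,\phi Z^<\rangle$. In both, the delta function drops out, because one pair operator acts before $r_1$ and the other after it. The normal-ordered term vanishes on $\mathcal F_0$. Only $X$ remains, so by (13)

$$
T\phi Z^<=O(\tau^2),\qquad \langle Z^>,\phi Z^<\rangle=O(\tau^3).
$$

By (18) and (28), the equation in sector 1 reads $\xi_1=i\phi T\xi_1+i\phi Z^<+o(r)$. The rescattering lemma, applied to $\xi_1-i\phi Z^<$, gives $\xi_1=i\phi Z^<+o(r)$. Hence $\langle K_{bs}^\dagger\eta',\xi_1\rangle=o(r^2)$. None of these estimates depends on $M$, and (30) follows.
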